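\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\begin{document}

\title{The counting function of the Lehmer numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for large $x$ there are at most
$x^{1/2}\exp\bigl(-\frac14\sqrt{\log x\log\log x}\bigr)$ composite
integers $N\le x$ with $\varphi(N)\mid N-1$. Earlier bounds saved at
most a power of $\log x$ over $x^{1/2}$. We obtain the same estimate
for the Giuga numbers and for the primary pseudoperfect numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be Euler's function. In 1932, Lehmer \cite{Le} asked
whether the divisibility $\varphi(N)\mid N-1$, which holds for every
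prime, can also hold for a composite integer $N$. Such an integer is
called a Lehmer number. None has been found, and it is generally
expected that none exists.

We do not answer Lehmer's question. Our subject is the problem of
bounding the number of Lehmer numbers up to $x$, for which all the
estimates obtained since 1977 are within a power of $\log x$ of
$x^{1/2}$. We prove an estimate that goes below this range.

Pomerance \cite{Po} showed that there are $O(x^{1/2}(\log x)^{3/4})$
Lehmer numbers up to $x$. The logarithmic factor was reduced by Shan
\cite{Sh} and by Banks and Luca \cite{BL}, and Banks, G\"ulo\u{g}lu and
Nevans \cite{BGN} reached $o(x^{1/2})$. The best bound that we know of
is
$$
\frac{x^{1/2}}{(\log x)^{1/2+o(1)}}\qquad (x\to\infty),
$$
due to Luca and Pomerance \cite{LP}. It is customary to treat at the
same time the relation $\varphi(N)\mid N-a$, and Xue \cite{Xu} gave
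bounds of the same type for $\varphi(N)\mid cN-a$. Here one has to set
aside the solutions for which $cN/a$ is a prime, which play the role of
the primes in Lehmer's problem. Our main result is the following.

\begin{theorem}
\label{thm:1}
Let $c\ge 1$ and $a\ne 0$ be integers, and let $x$ be large enough in
terms of $a$ and $c$. The number of positive integers $N\le x$ such
that $\varphi(N)\mid cN-a$ and $cN/a$ is not a prime is at most
\begin{equation}
\label{eq:main}
x^{1/2}\exp\left(-\frac14\sqrt{\log x\log\log x}\right).
\end{equation}
In particular, \eqref{eq:main} bounds the number of Lehmer numbers up
to $x$.
\end{theorem}

By partial summation, the sum of $N^{-1/2}(\log N)^A$ over the Lehmer
numbers converges for every $A$. The earlier bounds do not give this
even for $A=0$. On the other hand, Theorem \ref{thm:1} does not lower
the exponent $1/2$, and we leave that problem open.

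The exponent $1/2$ comes from Pomerance's observation that a Lehmer
number $N\le x$ is essentially determined by any one of its divisors of
size $\sqrt x$. Multiply the prime factors of $N$ in increasing order,
and suppose that the product passes $\sqrt x$ at a prime of size $y$.
If $y$ is small, we gain because smooth numbers are rare. If $y$ is
large, the product $P$ of the preceding primes has $P/\varphi(P)$ very
close to an integer, and this saves a factor $\sqrt y$. However, $P$
may fall short of $\sqrt x$, and when $P$ is near $\sqrt{x/y}$ the
whole saving is lost. The main step of the proof deals with this case.
We arrange the solutions as the edges of bipartite graphs and use a
lattice of large determinant to show that four vertices on one side
have few common neighbors. The graphs are therefore sparse.

The method also applies to the relation
\begin{equation}
\label{eq:giuga}
\sum_{p\mid n}\frac1p+\frac{\mu}{n}\in\Z,\qquad \mu\in\{-1,1\}.
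\end{equation}
Its composite solutions for $\mu=-1$ are the Giuga numbers
$30,858,1722,\ldots$ (see \cite{BBBG}). Its solutions for $\mu=1$
include the primary pseudoperfect numbers $2,6,42,1806,\ldots$ (see
\cite{BJM}). Grau and S\'anchez Gal\'an \cite{GS} recently proved that
there are $O(\sqrt x)$ Giuga numbers up to $x$, and we refer to their
paper for earlier bounds for both signs. They also give a bound
stronger than \eqref{eq:main} for those Giuga numbers which are
Carmichael numbers. We need no such condition.

\begin{theorem}
\label{thm:2}
For large $x$, the number of composite integers $n\le x$ satisfying
\eqref{eq:giuga} is at most \eqref{eq:main}.
\end{theorem}

In Section \ref{sec:prel} we isolate three properties shared by the two
problems and draw some elementary consequences from them. Sections
\ref{sec:smooth}, \ref{sec:kst} and \ref{sec:lattice} contain the tools
on smooth numbers, graphs and lattices. The two theorems are proved in
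Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminary observations}
\label{sec:prel}

The letters $p$ and $q$ denote primes. As usual, $\omega(n)$ counts the
distinct prime factors of $n$ and $\tau(n)$ counts its divisors, while
$\Psi(T,z)$ is the number of positive integers up to $T$ with no prime
factor larger than $z$. We write $n_{<p}$ for the product of the primes
$q<p$ that divide $n$. Throughout, $x$ is large and
$$
Z=(\log x)^2,\qquad L=\exp\left(\sqrt{\log x\log\log x}\right).
$$
Implied constants, and the meaning of ``large'', may depend on $a$, $c$
and the integer $b$ introduced below, but on nothing else.

If no prime factor of $e$ is smaller than $p$, then
\begin{equation}
\label{eq:tail}
1\le\frac{e}{\varphi(e)}\le\prod_{i=0}^{\omega(e)-1}\frac{p+i}{p+i-1}
=1+\frac{\omega(e)}{p-1}\le 1+\frac{2\omega(e)}{p}.
\end{equation}
We shall combine this with the bound $\omega(e)\le 2\log x$ for
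$e\le x$.

Let $(\psi,f)$ be one of the following two pairs of functions of a
squarefree positive integer $d$:
\begin{align}
\psi(d)&=\varphi(d), & f(d)&=\log(d/\varphi(d));\label{eq:pair1}\\
\psi(d)&=d, & f(d)&=\sum_{p\mid d}1/p.\label{eq:pair2}
\end{align}
In both cases $\psi$ is multiplicative and $f$ is additive. We put
$M(d)=d\psi(d)$. By \eqref{eq:tail} with $p=2$,
\begin{equation}
\label{eq:M}
d^2/Z\le M(d)\le d^2\qquad (d\le x).
\end{equation}

Fix a positive integer $b$. As $x$ is large, we have $b\le Z$. We call
a set $\cA$ of squarefree integers in $(\sqrt x,x]$ \emph{admissible}
if there is a real number $\kappa$ such that, for all $n,n'\in\cA$ and
all primes $p\mid n$,
\begin{itemize}
\item[(A1)] $\gcd(n/p,\psi(p))=1$;
\item[(A2)] $\gcd(n,n')\gcd(\psi(n),\psi(n'))$ divides $b(n-n')$;
\item[(A3)] $p\le Zn_{<p}$ and $|f(n_{<p})-\kappa|\le Z/p$.
\end{itemize}

Let $N$ be as in Theorem \ref{thm:1}, with no restriction on its size.
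Write $N=sn$, where every prime factor of $s$ divides $a$ and
$\gcd(n,a)=1$. If $q^j\mid N$, then $q^{j-1}$ divides both $N$ and
$\varphi(N)$, so it divides $a$. Hence $n$ is squarefree and
$s\mid a^2$. The first lemma rests on arguments of Pomerance \cite{Po}.

\begin{lemma}
\label{lem:1}
The integers $n\in(\sqrt x,x]$ obtained in this way form a union of
$O(\log x)$ sets, each of which is admissible for the pair
\eqref{eq:pair1} and some $b\le ca^2$.
\end{lemma}

\begin{proof}
There is an integer $k$ such that
\begin{equation}
\label{eq:k}
csn-a=k\varphi(s)\varphi(n).
\end{equation}
Since $n>\sqrt x$, we have $k\ge1$, and $k\ll\log x$ by
\eqref{eq:tail}. Thus there are $O(\log x)$ pairs $(s,k)$. We fix one
of them and check (A1)--(A3) with $b=cs$.

A prime dividing both $n$ and $\varphi(n)$ would divide $a$. So
$\gcd(n,\varphi(n))=1$, which gives (A1). By \eqref{eq:k}, the number
$\gcd(\varphi(n),\varphi(n'))$ divides $b(n-n')$. So does $\gcd(n,n')$,
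and these two divisors are coprime. This gives (A2).

Now let $p\mid n$, and put $P=n_{<p}$ and $e=n/P$. Dividing
\eqref{eq:k} by $\varphi(e)$, we see that the integer
$E=k\varphi(s)\varphi(P)-bP$ satisfies
$$
E=bP\left(\frac{e}{\varphi(e)}-1\right)-\frac{a}{\varphi(e)}.
$$
By \eqref{eq:tail} and $\varphi(e)\ge p/2$, we have
$|E|\ll P(\log x)/p$.

Suppose that $E=0$. Then $a=bP(e-\varphi(e))$. As $P$ is coprime to
$a$, we get $P=1$ and $a=b(n-\varphi(n))$. If $n$ is prime, then $a=b$
and $cN/a=n$, a case that we have excluded. If $n$ is composite, then
$n-\varphi(n)\ge\sqrt n>x^{1/4}>|a|$, which is impossible as well.
Hence $|E|\ge1$, so $p\ll P\log x$, and $p\le ZP$ for large $x$.

Finally, put $\kappa=\log(k\varphi(s)/b)$. From \eqref{eq:k} and
\eqref{eq:tail},
$$
\kappa=f(P)+f(e)+\log\left(1-\frac{a}{bn}\right)
=f(P)+O\left(\frac{\log x}{p}\right),
$$
which completes the proof of (A3).
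\end{proof}

In the rest of this section, $\cA$ is an admissible set for either
pair. By (A2),
\begin{equation}
\label{eq:cong}
M(d)\mid b(n-n')\qquad\text{whenever $n,n'\in\cA$ are multiples of $d$.}
\end{equation}
By \eqref{eq:M}, distinct multiples of $d$ in $\cA$ then differ by at
least $d^2/Z^2$, so
\begin{equation}
\label{eq:multiples}
\#\{n\in\cA: d\mid n\}\le 1+Z^2x/d^2.
\end{equation}

The next lemma is a standard fact about integers with slowly growing
prime factors (compare \cite{Po} and \cite[Lemma 1]{GS}).

\begin{lemma}
\label{lem:2}
Let $n\in\cA$, $p\mid n$ and $1\le T\le p$. Then $n_{<p}$ has a divisor
in $[T/Z,T]$.
\end{lemma}

\begin{proof}
Let $p_1<p_2<\cdots$ be the prime factors of $n$, and put
$P_i=p_1\cdots p_i$, with $P_0=1$. We show by induction that $P_i$ has
a divisor in $[T/Z,T]$ whenever $1\le T\le ZP_i$. For $i=0$ we take the
divisor $1$. In passing from $i$ to $i+1$, only the range
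$ZP_i<T\le ZP_{i+1}$ is new. There $1\le T/p_{i+1}\le ZP_i$ by (A3),
and we multiply by $p_{i+1}$ the divisor of $P_i$ attached to
$T/p_{i+1}$. The lemma follows, because $p\le Zn_{<p}$.
\end{proof}

The second half of (A3) makes the products $n_{<p}$ sparse. The spacing
argument that shows this is of the kind used by Erd\H os \cite{Er} to
count primitive abundant numbers.

\begin{lemma}
\label{lem:3}
Let $y\ge2$ and $D\ge1$. The number of integers $P<2D$ of the form
$P=n_{<p}$, with $n\in\cA$, $p\mid n$ and $y\le p<2y$, is at most
$$
(2Z+1)\,\Psi(2ZD/\sqrt y,\,2y).
$$
\end{lemma}

\begin{proof}
We first note that distinct squarefree integers $t$ and $t'$ satisfy
\begin{equation}
\label{eq:spacing}
|f(t)-f(t')|\ge\frac{1}{tt'}.
\end{equation}
For the pair \eqref{eq:pair2}, this holds because $f(t)$ has
denominator $t$ in lowest terms. For the pair \eqref{eq:pair1}, the
left side is at least $|\varphi(t)/t-\varphi(t')/t'|$, so it suffices
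to see that $\varphi(t)t'\ne\varphi(t')t$. After cancelling the common
primes we may suppose that $\gcd(t,t')=1$, and then the largest prime
factor of $tt'$ divides exactly one of the two sides.

By Lemma \ref{lem:2}, we can write $P=rt$ with
$\sqrt y/Z\le t\le\sqrt y$. There are at most $\Psi(2ZD/\sqrt y,2y)$
choices for $r$. Given $r$, condition (A3) confines $f(t)$ to an
interval of length $2Z/y$. By \eqref{eq:spacing}, the values of $f(t)$
are at least $1/y$ apart, so there are at most $2Z+1$ choices for $t$.
\end{proof}

The last lemma of this section will take care of a degenerate case.

\begin{lemma}
\label{lem:4}
Let $\cQ$ be a set of primes, and for each $p\in\cQ$ let $n(p)\in\cA$
be a multiple of $p$. If the points $(M(p),n(p))$, $p\in\cQ$, lie on a
line, then $\#\cQ\le5\log x$.
\end{lemma}

\begin{proof}
We may suppose that $\cQ$ contains two primes $q<q'$. The equation of
the line through the corresponding points gives
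$$
Bn(p)=AM(p)+C\qquad(p\in\cQ),
$$
where $B=M(q')-M(q)>0$, $A=n(q')-n(q)$ and $C=n(q)M(q')-n(q')M(q)$.

If $C=0$, then $A/B=(n(p)/p)/\psi(p)$ for all $p\in\cQ$. By (A1), the
last fraction is in lowest terms, so $\psi(q)=\psi(q')$, which is
false. Thus $0<|C|\le x^3$. Every $p\in\cQ$ divides $n(p)$ and $M(p)$,
so it divides $C$. Hence $\#\cQ\le3(\log x)/\log2<5\log x$.
\end{proof}

\section{Smooth numbers}
\label{sec:smooth}

We use the following estimate, which is contained in the corollary to
Theorem 3.1 of \cite{CEP}.

\begin{theorem}[Canfield, Erd\H os, Pomerance]
\label{thm:CEP}
Put $v=\log T/\log z$. As $v\to\infty$, uniformly for
$z\ge\max\{2,(\log T)^2\}$, we have
$$
\Psi(T,z)=T\exp\bigl(-(1+o(1))v\log v\bigr).
$$
\end{theorem}

For $y\ge2$, we define
$$
\rho(y)=\sup\left\{\frac{\Psi(T,2y)}{T}:\
\frac{\sqrt x}{y^2}\le T\le x\right\}.
$$
Clearly $\rho(y)\le1$.

\begin{corollary}
\label{cor}
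As $x\to\infty$, uniformly for $1/2\le\beta\le4$ and
$2\le y\le L^\beta$, we have
$$
\rho(y)\le L^{-1/(4\beta)+o(1)}.
$$
\end{corollary}

\begin{proof}
We have $\Psi(T,2y)\le\Psi(T,z)$ with $z=2L^\beta$. For
$\sqrt x/L^8\le T\le x$, the condition $z\ge(\log T)^2$ holds and
$$
v\ge\frac{1+o(1)}{2\beta}\sqrt{\frac{\log x}{\log\log x}}.
$$
Therefore $v\log v\ge(1/(4\beta)+o(1))\log L$, and Theorem
\ref{thm:CEP} gives the claim.
\end{proof}

\section{The K\H ov\'ari--S\'os--Tur\'an Theorem}
\label{sec:kst}

We need the theorem of \cite{KST} in the form below. The proof is
short, so we include it.

\begin{theorem}[K\H ov\'ari, S\'os, Tur\'an]
\label{thm:KST}
Consider a bipartite graph with $R$ vertices on the left and at most
$S$ vertices on the right. If any four distinct vertices on the left
have at most $H$ common neighbors, then the number of edges is at most
$$
3S+RS^{3/4}H^{1/4}.
$$
\end{theorem}

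\begin{proof}
Let $\delta_1,\delta_2,\ldots$ be the degrees of the vertices on the
right. Counting ordered quadruples on the left together with a common
neighbor, we get
$$
\sum_i\max\{\delta_i-3,0\}^4\le
\sum_i\delta_i(\delta_i-1)(\delta_i-2)(\delta_i-3)\le R^4H.
$$
By H\"older's inequality,
$\sum_i\max\{\delta_i-3,0\}\le S^{3/4}RH^{1/4}$.
\end{proof}

\section{Lattices defined by congruences}
\label{sec:lattice}

We shall impose congruences to four moduli $M(u_i)$ which need not be
coprime. The next lemma bounds the loss caused by their common factors.

\begin{lemma}
\label{lem:5}
Let $u_1,\ldots,u_4$ be squarefree positive integers, and let
$\gamma_1,\ldots,\gamma_4$ be integers such that
\begin{equation}
\label{eq:compatible}
\gcd(u_i,u_j)\gcd(\psi(u_i),\psi(u_j))\mid\gamma_i-\gamma_j
\qquad(i\ne j).
\end{equation}
Put $M_i=M(u_i)$ and $h_{ij}=\gcd(M_i,M_j,\gamma_i-\gamma_j)$. Then the
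lattice
$$
\Lambda=\{(A,B)\in\Z^2:\ M_i\mid A+\gamma_iB\ \text{ for }i=1,\ldots,4\}
$$
satisfies
$$
\det\Lambda\ge\frac{M_1M_2M_3M_4}{\prod_{i<j}h_{ij}}.
$$
\end{lemma}

\begin{proof}
Take a basis $(A,B)$, $(A',B')$ of $\Lambda$. Put $\Delta=AB'-A'B$, so
that $|\Delta|=\det\Lambda$, and put $\ell_i=A+\gamma_iB$ and
$\ell_i'=A'+\gamma_iB'$. The identities
$$
\ell_iB'-\ell_i'B=\Delta,\qquad
\ell_i\ell_j'-\ell_j\ell_i'=(\gamma_j-\gamma_i)\Delta
$$
show that $M_i\mid\Delta$ and that
$M_iM_j\mid(\gamma_i-\gamma_j)\Delta$. As $M_iM_j$ also divides
$M_i\Delta$ and $M_j\Delta$, we get $M_iM_j\mid h_{ij}\Delta$ for
$i\ne j$.

Fix a prime, and let $\nu$ be the corresponding valuation. Choose $i$
with $\nu(u_i)$ maximal and $j$ with $\nu(\psi(u_j))$ maximal. For any
two distinct indices $l$ and $m$, the number $h_{lm}$ is a multiple of
$\gcd(u_l,u_m)\gcd(\psi(u_l),\psi(u_m))$, by \eqref{eq:compatible}.
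Hence, if $i=j$, we have
$$
\nu(M_i)\le\nu(\Delta),\qquad \nu(M_l)\le\nu(h_{il})\quad(l\ne i),
$$
while if $i\ne j$, we have
$$
\nu(M_iM_j)\le\nu(\Delta)+\nu(h_{ij}),\qquad
\nu(M_l)\le\nu(h_{il})+\nu(h_{jl})\quad(l\ne i,j).
$$
In either case no pair of indices is used twice. Adding the
inequalities, we conclude that $M_1M_2M_3M_4$ divides
$\Delta\prod_{i<j}h_{ij}$.
\end{proof}

We also recall a classical bound for points of a plane lattice.

\begin{lemma}
\label{lem:6}
If $K$ points of a plane lattice $\Lambda$ lie in a rectangle of area
$S$ and are not all on a line, then $K\le6S/\det\Lambda$.
\end{lemma}

\begin{proof}
By Pick's formula, the convex hull of the points has area at least
$\frac12(K-2)\det\Lambda$. Since $K\ge3$, we have $K\le3(K-2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof1}

Let $\cA$ be an admissible set for either of the pairs
\eqref{eq:pair1} and \eqref{eq:pair2}. We bound $\#\cA$, and return to
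Theorem \ref{thm:1} at the end of the section.

Each $n\in\cA$ has exactly one prime factor $p$ such that
$$
n_{<p}\le\sqrt x<p\,n_{<p}.
$$
We call $p$ the \emph{middle prime} of $n$, and $P=n_{<p}$ its
\emph{initial part}. For powers of two $y\ge2$ and $D\ge1$, let
$\cA(y,D)$ be the set of $n\in\cA$ with
$$
y\le p<2y,\qquad D\le P<2D.
$$
Only $O(Z)$ of these sets are nonempty, and we fix one that is. Then
$\sqrt x/(4y)<D\le\sqrt x$. Let $\cP$ be the set of initial parts of
the elements of $\cA(y,D)$, and put
$$
\rho=\rho(y),\qquad \theta=\frac{D\sqrt y}{\sqrt x}.
$$
The number $2ZD/\sqrt y$ lies in $[\sqrt x/y^2,x]$, so Lemma
\ref{lem:3} gives
\begin{equation}
\label{eq:P}
\#\cP\ll Z^2\rho\frac{D}{\sqrt y}=Z^2\rho\,\theta\,\frac{\sqrt x}{y}.
\end{equation}

By \eqref{eq:multiples}, each $P\in\cP$ divides
$O(Z^2x/D^2)=O(Z^2y/\theta^2)$ elements of $\cA$. Also by
\eqref{eq:multiples}, at most $1+Z^2$ elements of $\cA$ have a given
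initial part and a given middle prime, and there are at most $y$
choices for that prime. Together with \eqref{eq:P}, these two remarks
show that
\begin{equation}
\label{eq:first}
\#\cA(y,D)\ll Z^4\rho\sqrt x\,\min\{\theta,\theta^{-1}\}.
\end{equation}
In particular, Corollary \ref{cor} with $\beta=1/2$ gives
\begin{equation}
\label{eq:smally}
\#\cA(y,D)\le\sqrt x\,L^{-1/2+o(1)}\qquad\text{if }y<L^{1/2}.
\end{equation}

Suppose now that $y\ge L^{1/2}$. We write $X\lesssim Y$ if
$X\le y^{o(1)}Y$ as $x\to\infty$, uniformly in all the data apart from
$b$. Thus $Z\lesssim1$, and $\tau(m)\lesssim1$ for $m\le y^2$. We put
$$
g=y^{1/14},
$$
and our goal is the estimate
\begin{equation}
\label{eq:goal}
\#\cA(y,D)\lesssim\rho\sqrt x/g.
\end{equation}
This follows from \eqref{eq:first} unless
\begin{equation}
\label{eq:critical}
g^{-1}\le\theta\le g,
\end{equation}
so we assume \eqref{eq:critical}.

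Put $U=g\theta\sqrt y$. Then $1\le U\le y$ and $D/U=\sqrt x/(gy)$. By
Lemma \ref{lem:2}, we can choose for each $P\in\cP$ one factorization
$P=du$ with
\begin{equation}
\label{eq:du}
\frac UZ\le u\le U,\qquad\text{and hence}\qquad
\frac{\sqrt x}{gy}\le d\le\frac{2Z\sqrt x}{gy}.
\end{equation}
The prime factors of $d$ are less than $2y$, and $2Z\sqrt x/(gy)$ lies
in $[\sqrt x/y^2,x]$. So the set $\mathcal D$ of the integers $d$ that
occur satisfies
\begin{equation}
\label{eq:D}
\#\mathcal D\le\frac{2Z\rho\sqrt x}{gy}.
\end{equation}

For each $d\in\mathcal D$ we define a bipartite graph $\cG_d$. Its
vertices on the left are the integers $u$ for which $du$ is one of the
chosen factorizations. If $R_d$ denotes their number, then
\begin{equation}
\label{eq:R}
\sum_{d\in\mathcal D}R_d=\#\cP.
\end{equation}
Its vertices on the right are the primes in $[y,2y)$. We join $u$ to
$p$ if some element of $\cA(y,D)$ has initial part $du$ and middle
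prime $p$, and in that case we select one such element and call it
$n(u,p)$. If $E_d$ is the number of edges of $\cG_d$, then, as before,
\begin{equation}
\label{eq:edges}
\#\cA(y,D)\le(1+Z^2)\sum_{d\in\mathcal D}E_d.
\end{equation}

The following lemma is the main step.

\begin{lemma}
\label{lem:7}
The number of common neighbors of four distinct vertices
$u_1,\ldots,u_4$ on the left of $\cG_d$ is
$\lesssim g^6(1+\theta^{-8})$.
\end{lemma}

\begin{proof}
Let $p$ be a common neighbor, and write $n_i(p)=n(u_i,p)$. These four
integers are distinct, because their initial parts are. They are all
divisible by $dp$, so by \eqref{eq:cong} there are distinct integers
$\gamma_1=0,\gamma_2,\gamma_3,\gamma_4$, depending on $p$, such that
\begin{equation}
\label{eq:gamma}
b\,n_i(p)=b\,n_1(p)+\gamma_iM(d)M(p)\qquad(i=1,\ldots,4).
\end{equation}
By \eqref{eq:M} and \eqref{eq:du},
\begin{equation}
\label{eq:G}
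|\gamma_i-\gamma_j|\le\frac{bx}{M(dp)}\le\frac{Z^2x}{(dp)^2}\le G,
\qquad\text{where }G=Z^2g^2.
\end{equation}
Moreover, $\gcd(n_i(p),n_j(p))$ is divisible by $dp\gcd(u_i,u_j)$, and
$\gcd(\psi(n_i(p)),\psi(n_j(p)))$ is divisible by
$\psi(dp)\gcd(\psi(u_i),\psi(u_j))$. Therefore (A2) and
\eqref{eq:gamma} imply \eqref{eq:compatible}.

Fix a vector $\gamma=(\gamma_1,\ldots,\gamma_4)$ that occurs, and let
$\cQ_\gamma$ be the set of common neighbors that give rise to it. Let
$M_i$, $h_{ij}$ and $\Lambda$ be as in Lemma \ref{lem:5}. Choose
$p_0\in\cQ_\gamma$, and for $p\in\cQ_\gamma$ put
$$
A(p)=\frac{b\,(n_1(p)-n_1(p_0))}{M(d)},\qquad B(p)=M(p)-M(p_0).
$$
By \eqref{eq:cong}, $A(p)$ is an integer. Subtracting the relations
\eqref{eq:gamma} for $p$ and $p_0$, we obtain
$$
A(p)+\gamma_iB(p)=\frac{b\,(n_i(p)-n_i(p_0))}{M(d)}.
$$
Both $n_i(p)$ and $n_i(p_0)$ are multiples of $du_i$, and
$M(du_i)=M(d)M_i$. So \eqref{eq:cong} shows that the right side is
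divisible by $M_i$. In other words,
$$
(A(p),B(p))\in\Lambda\qquad(p\in\cQ_\gamma).
$$

These points are distinct, since the numbers $M(p)$ are. Their first
coordinates lie in an interval of length $bx/M(d)\le Gy^2$, and their
second coordinates in an interval of length $4y^2$. If they are on a
line, then so are the points $(M(p),n_1(p))$, and Lemma \ref{lem:4}
applies. If they are not, we use Lemmas \ref{lem:5} and \ref{lem:6},
noting that $M_i\ge U^2/Z^3$ by \eqref{eq:M} and \eqref{eq:du}. In both
cases,
\begin{equation}
\label{eq:Q}
\#\cQ_\gamma\le5\log x+\frac{24Z^{12}Gy^4}{U^8}\prod_{i<j}h_{ij}.
\end{equation}

It remains to sum over $\gamma$. By \eqref{eq:G}, there are at most
$(2G)^3$ vectors $\gamma$, and $h_{23}h_{24}h_{34}\le G^3$ because the
$\gamma_i$ are distinct. For the other three factors we use
$h_{1j}\le\gcd(M_1,\gamma_j)$ and
$$
\sum_{0<|m|\le G}\gcd(M_1,m)\le\sum_{e\mid M_1}e\cdot\frac{2G}{e}
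=2G\tau(M_1).
$$
Since $M_1\le y^2$, it follows that
$$
\sum_\gamma\prod_{i<j}h_{ij}\le8G^6\tau(M_1)^3\lesssim g^{12}.
$$
Finally, $y^4/U^8=(g\theta)^{-8}$, so \eqref{eq:Q} gives
$$
\sum_\gamma\#\cQ_\gamma\lesssim g^6+g^2(g\theta)^{-8}g^{12}
=g^6(1+\theta^{-8}),
$$
as claimed.
\end{proof}

Lemma \ref{lem:7} and Theorem \ref{thm:KST} yield
$$
E_d\lesssim y+R_d\,y^{3/4}g^{3/2}(1+\theta^{-2}).
$$
We insert this in \eqref{eq:edges} and use \eqref{eq:D}, \eqref{eq:R}
and \eqref{eq:P}. The result is
$$
\#\cA(y,D)\lesssim\rho\sqrt x
\left(\frac1g+y^{-1/4}g^{3/2}(\theta+\theta^{-1})\right).
$$
Here $y^{-1/4}=g^{-7/2}$, and $\theta+\theta^{-1}\le2g$ by
\eqref{eq:critical}. So the expression in parentheses is at most $3/g$,
which proves \eqref{eq:goal}.

If $y=L^\beta$ with $1/2\le\beta\le4$, then \eqref{eq:goal} and
Corollary \ref{cor} give
$$
\#\cA(y,D)\le\sqrt x\,L^{-\beta/14-1/(4\beta)+o(1)}
\le\sqrt x\,L^{-1/\sqrt{14}+o(1)},
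$$
by the inequality between the arithmetic and geometric means. If
$y>L^4$, then \eqref{eq:goal} and $\rho\le1$ give
$$
\#\cA(y,D)\le\sqrt x\,y^{-1/14+o(1)}\le\sqrt x\,L^{-2/7+o(1)}.
$$
The remaining values of $y$ are covered by \eqref{eq:smally}. Both
$2/7$ and $1/2$ exceed $1/\sqrt{14}$, and there are $O(Z)=L^{o(1)}$
pairs $(y,D)$. We have therefore established the following bound.

\begin{lemma}
\label{lem:8}
Let $b$ be fixed. As $x\to\infty$, uniformly over the sets $\cA$ that
are admissible for \eqref{eq:pair1} or \eqref{eq:pair2}, we have
$$
\#\cA\le\sqrt x\,L^{-1/\sqrt{14}+o(1)}.
$$
\end{lemma}

Now let $N\le x$ be counted in Theorem \ref{thm:1}, and write $N=sn$ as
in Section \ref{sec:prel}. There are $O(1)$ choices for $s$. By Lemmas
\ref{lem:1} and \ref{lem:8}, there are at most
$\sqrt x\,L^{-1/\sqrt{14}+o(1)}$ choices for $n$ in $(\sqrt x,x]$. The
same bound, with $\sqrt x$ in place of $x$, shows that there are
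$O(x^{1/4})$ choices for $n$ in $(x^{1/4},\sqrt x]$, and trivially
there are at most $x^{1/4}$ smaller ones. Since $1/\sqrt{14}>1/4$, the
total is at most $\sqrt x\,L^{-1/4}$ for large $x$. This proves Theorem
\ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}
\label{sec:proof2}

We use the pair \eqref{eq:pair2}. Let $n\in(\sqrt x,x]$ be composite,
and suppose that
\begin{equation}
\label{eq:kmu}
\sum_{q\mid n}\frac1q+\frac{\mu}{n}=k\in\Z.
\end{equation}
Then $1\le k\le\omega(n)+1$, so there are $O(\log x)$ pairs $(\mu,k)$.
We fix one of them and show that the corresponding integers $n$ form an
admissible set with $b=1$ and $\kappa=k$.

Let $p\mid n$. Multiplying \eqref{eq:kmu} by $n$ and reducing modulo
$p$, we get $n/p\equiv-\mu\pmod p$. Thus $n$ is squarefree and (A1)
holds. We also get $n\equiv-\mu p\pmod{p^2}$. So if $p$ divides two
solutions $n$ and $n'$, then $p^2\mid n-n'$. Hence
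$\gcd(n,n')^2\mid n-n'$, which is (A2).

Next, put $P=n_{<p}$. We have
$$
k-f(P)=\sum_{q\mid n,\ q\ge p}\frac1q+\frac{\mu}{n}.
$$
The right side is positive because $p<n$, and the left side is a
rational number whose denominator divides $P$. Therefore
$$
\frac1P\le k-f(P)\le\frac{\omega(n)+1}{p}\le\frac Zp,
$$
which gives both parts of (A3). For $\mu=-1$, this inequality is the
one used in \cite[Lemma 1]{GS}.

By Lemma \ref{lem:8}, the number of composite solutions of
\eqref{eq:giuga} in $(\sqrt x,x]$ is at most
$\sqrt x\,L^{-1/\sqrt{14}+o(1)}$. As at the end of Section
\ref{sec:proof1}, there are $O(x^{1/4})$ of them up to $\sqrt x$, and
Theorem \ref{thm:2} follows.

\end{document}
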